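\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\hG{\hat{G}}
\newcommand\tT{\widetilde{T}}
\newcommand\tN{\widetilde{N}}

\title[Invertible objects of generalized Haagerup categories]
{The group of invertible objects of a generalized Haagerup category}
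\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grossman and Izumi showed that the group $G$ of invertible objects of a generalized Haagerup category has at most four elements of order at most two, provided that $1\oplus X$ admits a $Q$-system for every non-invertible simple object $X$. We prove this bound for every fusion category with the Haagerup--Izumi fusion rules, with no assumption on $Q$-systems, unitarity or associators. For generalized Haagerup categories we also rule out $\Z_4\times\Z_4$ as a subgroup of $G$.

We then turn to odd primes. Under the hypothesis of Grossman and Izumi, and also whenever $|G|$ is odd, we show that $G$ is cyclic or of the form $\Z_{2l}\times\Z_2$. Together with recent existence theorems, this shows that the Haagerup--Izumi equations for an odd abelian group have a complex solution if and only if the group is cyclic. The proof uses new fusion categories which categorify Yokonuma--Hecke algebras.
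\end{abstract}

\maketitle

\section{Introduction}

One of the even parts of the Haagerup subfactor \cite{AH} is a fusion category with three invertible and three non-invertible simple objects. Izumi \cite{I01} observed that its fusion rules make sense for any finite abelian group $G$:
\begin{equation}\label{HI}
\alpha_g\alpha_h\cong\alpha_{g+h},\qquad \alpha_g\rho\cong\rho\alpha_{-g},\qquad
\rho\overline{\rho}\cong 1\oplus\bigoplus_{g\in G}\alpha_g\rho .
\end{equation}
We call these the Haagerup--Izumi fusion rules; we do not require $\rho$ to be self-dual. A generalized Haagerup category is a unitary fusion category with these rules in which $\rho$ is self-dual and two cohomology classes vanish, one of them being the associator of the invertible objects. Such categories are classified by polynomial equations \cite{I18}. Among the even groups which occur are $\Z_4$, $\Z_2\times\Z_2$ and $\Z_4\times\Z_2$, and the last of these leads to the Asaeda--Haagerup subfactor \cite{GIS}.

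It is natural to ask which groups occur. On the existence side there has been a great deal of recent progress. Huang \cite{Hu} and Gannon, Schopieray and Yadav \cite{GSY} solved the equations over $\C$, without the unitarity condition, for all odd cyclic groups. Using the near-group categories of Radchenko and Wheeler \cite{RW}, Schopieray, Wang and Yu \cite{SWY} realized \eqref{HI} for all cyclic groups, with non-trivial associator and, for even order, with $\rho$ not self-dual.

Much less is known about obstructions. Let $G_2=\{g\in G;\;2g=0\}$. The main theorem of Grossman and Izumi \cite{GI} says that $|G_2|\leq4$ for a generalized Haagerup category which satisfies the following condition:
\begin{itemize}
\item[(Q)] $1\oplus\alpha_g\rho$ admits a $Q$-system for every $g\in G$.
\end{itemize}
At odd primes, the results known to us are computations for small groups. Evans and Gannon \cite{EG11} excluded $\Z_3\times\Z_3$ in the presence of a $Q$-system, and \cite{GSY} gives lists of subfactor type for odd orders up to $43$. The case of $\Z_3\times\Z_3$ without a $Q$-system was left open in \cite{I18}.

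Our first result removes every hypothesis from the theorem of Grossman and Izumi other than the fusion rules, and sharpens its conclusion.

\begin{theorem}\label{A}
Let $\cC$ be any fusion category over $\C$ with the fusion rules \eqref{HI}.
\begin{itemize}
\item[(1)] We have $|G_2|\leq4$.
\item[(2)] The objects $\alpha_k$, $k\in G_2$, lift uniquely to the Drinfeld center. If $|G_2|=4$, the braiding on these lifts is non-degenerate.
\item[(3)] If the associator of the invertible objects is trivial, then the Sylow $2$-subgroup of $G$ is cyclic or of the form $\Z_{2^a}\times\Z_2$.
\end{itemize}
\end{theorem}

The bound in (1) is attained by the examples above. The non-degeneracy in (2) is an additional assumption in \cite[Section 5]{GI}, where it is used to factor the center. Our second result restricts the whole group.

\begin{theorem}\label{B}
Let $\cC$ be a generalized Haagerup category with group $G$. Assume that $\cC$ satisfies {\rm(Q)}, or that $|G|$ is odd. Then $G$ is cyclic or $G\cong\Z_{2l}\times\Z_2$ for some $l$. For odd $|G|$ the same holds for the possibly non-unitary category defined by any complex solution of the Haagerup--Izumi equations.
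\end{theorem}

Combining this with \cite{Hu,GSY} settles the existence problem for the equations in odd order.

\begin{cor}
The Haagerup--Izumi equations for an abelian group $G$ of odd order have a complex solution if and only if $G$ is cyclic.
\end{cor}

The triviality of the associator cannot be dropped from Theorem \ref{B}, since there are twisted examples for $\Z_3\times\Z_3$ \cite{GSY}. We expect the conclusion to hold for all generalized Haagerup categories, but one case remains open: when $|G|$ is even and (Q) fails, we control only the Sylow $2$-subgroup. We also do not show that every even group allowed by Theorem \ref{B} occurs.

The proof of Theorem \ref{A} refines the count in the tube algebra made in \cite{GI}, using a moment computation for formal codegrees in the sense of Ostrik \cite{O}. For an odd prime $p$ we make a similar count in a larger category. One may think of $\cC$ as attached to $SL_2$, and of the larger category as attached to $GL_p$. Its existence may be of independent interest.

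\begin{theorem}\label{C}
Let $\cC$ be as in Theorem \ref{B}, and let $m\geq2$. There is a fusion category $\cY_m$ whose simple objects are indexed by $G^m\rtimes\mathfrak{S}_m$, with fusion rules
\begin{equation}\label{YH}
x\otimes\tau\cong x\tau,\qquad
x\otimes\sigma_j\cong\begin{cases}x\sigma_j,&\ell(x\sigma_j)>\ell(x),\\
x\sigma_j\oplus\bigoplus_{g\in G}x\,c_j(g),&\ell(x\sigma_j)<\ell(x).\end{cases}
\end{equation}
Here $\tau\in G^m$, $\sigma_j=(j\;\,j+1)$, $\ell$ is the length of the underlying permutation, and $c_j(g)$ has $g$ in place $j$, $-g$ in place $j+1$, and $0$ elsewhere.
\end{theorem}

The fusion algebra of $\cY_m$ is a Yokonuma--Hecke algebra \cite{Y}. The construction categorifies the classical existence proof for Hecke algebras by commuting left and right operators \cite[Chapter 7]{Hum}, and its main step is a flatness check in the sense of Ocneanu. For trivial $G$ and $m=3$ the fusion rules are those of the known category $\mathcal{TT}_3$ (see \cite{IMP}). Categories generated by Fibonacci objects are also the subject of \cite{HL}, which we have not seen, and we claim no novelty for trivial $G$.

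Section \ref{prelim} collects what we need about tube algebras and structure constants. In Section \ref{two} we prove Theorem \ref{A}. In Section \ref{translation} we show that (Q) forces the structure constants to be translation invariant. Section \ref{higher} contains the proof of Theorem \ref{C}, and Section \ref{odd} the proof of Theorem \ref{B}.

\section{Preliminaries}\label{prelim}

We write $n=|G|$, and $G=G_e\times G_o$ with $G_e$ a $2$-group and $G_o$ odd. We often omit the symbol $\otimes$.

\subsection{The tube algebra}
We refer to \cite{I00,M} for the following facts. Let $\cC$ be a fusion category over $\C$. Its center $\cZ(\cC)$ is again a fusion category \cite{ENO}. Let $F:\cZ(\cC)\to\cC$ be the forgetful functor, and let $[Z:\xi]$ be the multiplicity of a simple object $\xi$ in $F(Z)$. The tube algebra is the direct sum of the spaces
$$\cA_{\xi,\eta}=\bigoplus_{\zeta\in\Irr(\cC)}\Hom(\xi\zeta,\zeta\eta).$$
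The algebra $\cA_\xi=\cA_{\xi,\xi}$ is semisimple. Its simple modules are the non-zero spaces $V_\xi(Z)=\Hom(\xi,F(Z))$ with $Z\in\Irr(\cZ(\cC))$, and
\begin{equation}\label{mult}
\cA_{\xi,\eta}\cong\bigoplus_Z V_\xi(Z)^{\oplus[Z:\eta]}
\end{equation}
as $\cA_\xi$-modules. We identify $\cA_1$ with the complexified fusion ring.

Suppose that $\cC$ is spherical and $\dim\xi=1$. Let $\phi$ be the functional on $\cA_\xi$ which takes the coefficient of the identity. Then
\begin{equation}\label{trace}
\phi=\sum_Z\frac{\dim Z}{\dim\cC}\Tr_{V_\xi(Z)}.
\end{equation}

Let $K$ be a group of invertible objects of $\cZ(\cC)$ which remain pairwise non-isomorphic in $\cC$. The double braiding with $K$ assigns to each simple $Z$ a character of $K$, which we call its \emph{charge}. The half-braidings of the objects $k\in K$ with $\xi$ give central elements $U_k\in\cA_\xi$, which act on $V_\xi(Z)$ by the charge of $Z$. Multiplication by $U_k$ carries the $\zeta$-component of $\cA_{\xi,\eta}$ to the $k\zeta$-component. If $K$ acts freely on $\Irr(\cC)$, it follows that for every character $\psi$ of $K$,
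\begin{equation}\label{charge}
\sum_{Z\text{ of charge }\psi}[Z:\xi][Z:\eta]=\frac{\dim\cA_{\xi,\eta}}{|K|}.
\end{equation}

\subsection{Generalized Haagerup categories}\label{GH}
Let $d=(n+\sqrt{n^2+4})/2$. By \cite{I18} (see also \cite[Section 2.4]{GI}), a generalized Haagerup category is realized by endomorphisms $\alpha_g$ and $\rho$ of a factor, where $\alpha$ is an action of $G$ and $\alpha_g\rho=\rho\alpha_{-g}$. There are Cuntz isometries $s:1\to\rho^2$ and $t_g:\alpha_g\rho\to\rho^2$, and signs $\epsilon_h(g)$, such that
$$\alpha_h(s)=s,\qquad \alpha_h(t_g)=\epsilon_h(g)t_{g+2h},\qquad \epsilon_{h+k}(g)=\epsilon_h(g)\epsilon_k(g+2h).$$
The remaining structure involves numbers $A_g(h,k)=\overline{A_g(k,h)}$ and cube roots of unity $\eta_g$. We need only the case $\eta_g=1$, in which
\begin{align}
\rho(s)&=\frac1d s+\frac1{\sqrt d}\sum_g t_gt_g,\label{rho1}\\
\alpha_g\rho(t_g)&=t_gss^*+\frac1{\sqrt d}st_g^*+\sum_{h,k}A_g(h,k)\,t_{g+h}t_{g+h+k}t_{g+k}^*.\label{rho2}
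\end{align}
The structure constants then satisfy
\begin{align}
&A_{g+2h}(u,v)=\epsilon_h(g)\epsilon_h(g+u)\epsilon_h(g+v)\epsilon_h(g+u+v)A_g(u,v),\label{sh1}\\
&A_g(h,k)=\epsilon_h(g)\epsilon_h(g+k)A_{g+h}(h,k)=\epsilon_k(g)\epsilon_k(g+h)A_{g+k}(h,k),\label{sh2}\\
&A_g(h,k)=\epsilon_{-k}(g+h)\epsilon_{-k}(g+k)\epsilon_{-k}(g+h+k)A_g(-k,h-k),\label{rot}\\
&\sum_hA_g(h,0)=-\frac1d,\qquad \sum_hA_g(h-g,k)A_{g'}(k,h-g')=\delta_{g,g'}-\frac{\delta_{k,0}}d,\label{orth}
\end{align}
and, for $x\neq0$,
\begin{multline}\label{cubic}
\sum_lA_g(x+y,l)A_{g-u+x}(-x,l+u)A_{g-v+x+y}(-y,l+v)\\
=A_g(u+x,v+x+y)A_{g-u}(v+y,u+x+y)\\
\times\epsilon_u(g-u+x)\epsilon_{u+x}(g-u+v+y)\epsilon_v(g-v+x+y)\epsilon_{v+y}(g-v+x).
\end{multline}

Condition (Q) is equivalent to
\begin{equation}\label{Q}
A_g(h,0)=\delta_{h,0}-\frac1{d-1},\qquad g,h\in G.
\end{equation}
It implies that $\eta_g=1$, and that $\epsilon_k$ is a character of $G$ for every $k\in G_2$ \cite[Section 2.4]{GI}.

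For odd $G$ one may take $\epsilon=1$, with $A_g=A$ and $\eta_g=\eta$ independent of $g$. Evans and Gannon \cite{EG17} dropped unitarity in this case. By the \emph{Haagerup--Izumi equations} we mean their system, which is (E1)--(E4) in \cite{GSY}. Every complex solution has $\eta=1$ \cite[Section 2]{GSY}. It satisfies \eqref{rot} and \eqref{orth}, and it defines a fusion category by \eqref{rho1} and \eqref{rho2}. Here $d$ may be either root of $d^2=nd+1$, and $s^*,t_g^*$ are the dual generators of a Leavitt algebra.

\section{Restriction of the $2$-part}\label{two}

In this section $\cC$ is any fusion category with the fusion rules \eqref{HI}. Let $\cX$ be the set of its non-invertible simple objects, and let $\kappa=|G_2|$. The product of two objects of $\cX$ is the sum of one invertible object and all the objects of $\cX$. In particular $\cC$ has no non-trivial grading. Conjugation by $G$ splits $\cX$ into $\kappa$ classes, each of size $n/\kappa$.

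Since $G$ acts transitively on $\cX$, the category $\cC$ is Galois conjugate to a pseudo-unitary one \cite[Theorem IV.3.6]{T}. Galois conjugation does not affect Theorem \ref{A}. We therefore assume that $\cC$ is spherical with $\dim X=d$ for $X\in\cX$, so that $\dim\cC=n(2+nd)$.

\begin{lemma}\label{lift}
For $k\in G_2$, the object $\alpha_k$ has a unique half-braiding.
\end{lemma}

\begin{proof}
Uniqueness holds because $\cC$ has no grading. For existence, choose an isomorphism $\alpha_k\zeta\to\zeta\alpha_k$ for every simple $\zeta$. These give a basis $\{e_\zeta\}$ of $\cA=\cA_{\alpha_k}$. Objects equipped with such an isomorphism form a rigid monoidal category, whose tensor product gives the product of $\cA$. Let $e_\zeta^\vee\in\cA$ correspond to the dual pair, so that $\phi(e_\zeta e_{\zeta'}^\vee)=\delta_{\zeta,\zeta'}$. As the fusion rules are multiplicity free, there are non-zero scalars $\lambda_{\zeta''}$ with
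\begin{equation}\label{prod}
e_\zeta e_{\zeta'}=\sum_{\zeta''\subset\zeta\zeta'}\lambda_{\zeta''}e_{\zeta''},\qquad
e_{\zeta'}^\vee e_\zeta^\vee=\sum_{\zeta''\subset\zeta\zeta'}\lambda_{\zeta''}^{-1}e_{\zeta''}^\vee .
\end{equation}
Let $\Theta=\sum_{X\in\cX}e_Xe_X^\vee$. Since $\phi$ is a trace, we also have $\Theta=\sum_Xe_X^\vee e_X$. Hence
\begin{equation}\label{moments}
\phi(\Theta)=n,\qquad \phi(\Theta^2)=\sum_{X,Y}\phi(e_Xe_Ye_Y^\vee e_X^\vee)=n^2(n+1).
\end{equation}
The element $n+\Theta=\sum_\zeta e_\zeta e_\zeta^\vee$ is the Casimir element of $\phi$. Put $r_Z=[Z:\alpha_k]$. By \eqref{trace}, $\Theta$ acts on $V_{\alpha_k}(Z)$ as the scalar
$$\Theta_Z=\frac{r_Z\,n(2+nd)}{\dim Z}-n.$$

The $e_{\alpha_g}$ span a twisted group algebra $\cB$ of $G$. Its simple modules all have the same dimension $r$, and $\cA$ is free of rank two over $\cB$. A minimal idempotent $f\in\cB$ thus satisfies $\phi(f)=r/n$ and $\dim\cA f=2r$. If $f_Z$ denotes its rank on $V_{\alpha_k}(Z)$, this says that
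$$\sum_Zf_Z\dim Z=r(2+nd),\qquad \sum_Zf_Zr_Z=2r.$$
So for each $Z$ with $r_Z\neq0$, either $r_Z=r$ and $\Theta_Z\geq0$, or $r_Z=2r$ and $\Theta_Z=n$. The weights in \eqref{trace} are positive, so \eqref{moments} gives a $Z$ with $\Theta_Z\geq n(n+1)$. For this $Z$ we have $r_Z=r$ and $\dim Z\leq r(2+nd)/(n+2)$.

We have $\cA_{\alpha_k,\alpha_g}=0$ for $g\neq k$. Therefore $\dim Z=r+r'd$, where $r'$ is the number of non-invertible summands of $F(Z)$, and the bound on $\dim Z$ gives $r'<r$. Since $F(Z)$ is invariant under conjugation by $G$, the number $r'$ is a multiple of $n/\kappa$.

For $l\in G_2$, conjugation by $e_{\alpha_l}$ multiplies each $e_\zeta$ by a scalar. By \eqref{prod} these scalars define a grading of $\cC$, so they equal $1$. Thus $e_{\alpha_l}$ is central in $\cB$, which gives $r^2\leq n/\kappa$. We conclude that $r'=0$.

Now $F(Z\overline Z)$ is a multiple of the unit. Since $\cC$ has no grading, $Z\overline Z$ is itself a sum of $r^2$ copies of the unit. As $Z$ is simple, $r=1$ and $F(Z)=\alpha_k$.
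\end{proof}

By uniqueness, the lifts form a group isomorphic to $G_2$, and we denote them by $k$. We take charges with respect to this group. Let $\varsigma(k,l)$ be the double braiding of $k$ and $l$.

\begin{lemma}\label{phi}
Let $\chi\in\hG$ have order two. There are simple objects $\varphi_{\chi,\pm}$ of $\cZ(\cC)$ of charge $\chi|_{G_2}$ such that $F(\varphi_{\chi,\pm})$ is the sum of the unit and the objects in $\kappa/2$ of the classes in $\cX$, each with multiplicity one. The objects $k\varphi_{\chi,\pm}$, for all $k$, $\chi$ and signs, are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
The idempotent $e_\chi=\frac1n\sum_g\chi(g)\alpha_g$ is central in $\cA_1$. The algebra $e_\chi\cA_1$ is spanned by $e_\chi$ and $e_\chi\rho$, and $(e_\chi\rho)^2=\pm e_\chi$. Its two minimal idempotents have $\phi=1/(2n)$. They define simple objects $\varphi_{\chi,\pm}$ of charge $\chi|_{G_2}$ and dimension $1+nd/2$.

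The only invertible summand of $F(\varphi_{\chi,\pm})$ is the unit, which also shows that different $k$ give different objects. For $X\in\cX$, the space $\cA_{1,X}$ is the regular representation of $G$. By \eqref{mult}, $[\varphi_{\chi,+}:X]+[\varphi_{\chi,-}:X]=1$. The statement follows from the dimension and from invariance under conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $\kappa>1$. Let $X\in\cX$ and $Y=\alpha_hX$. The space $\Hom(X\zeta,\zeta Y)$ has dimension $\delta_{-2g,h}$ for $\zeta=\alpha_g$, and $n+\delta_{2g,h}$ for $\zeta=\alpha_gX$. So $\dim\cA_{X,Y}$ is $n^2+2\kappa$ if $X$ and $Y$ lie in the same class, and $n^2$ otherwise. For $X$ and $Y$ in different classes, \eqref{charge} therefore gives
\begin{equation}\label{four}
\sum_{Z\text{ of charge }\psi}\bigl([Z:X]-[Z:Y]\bigr)^2=4
\end{equation}
for every character $\psi$ of $G_2$.

Let $n_\psi$ be the number of pairs $(k,\chi)$, with $\chi$ of order two, such that $\varsigma(k,\cdot)\chi|_{G_2}=\psi$. We sum \eqref{four} over the $\kappa(\kappa-1)$ ordered pairs of distinct classes. By Lemma \ref{phi}, each object $k\varphi_{\chi,\pm}$ of charge $\psi$ contributes $\kappa^2/2$, so
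$$\kappa^2n_\psi\leq4\kappa(\kappa-1).$$
There are $\kappa$ characters $\psi$, and $\sum_\psi n_\psi=\kappa(\kappa-1)$. Hence $\kappa\leq4$, which is (1).

If $\kappa=4$, the same inequalities force $n_\psi=3$ for every $\psi$. The homomorphism $(k,\chi)\mapsto\varsigma(k,\cdot)\chi|_{G_2}$ on $G_2\times(\hG)_2$ is then surjective, with fibers of size four. Each fiber has exactly one element with $\chi=1$. So $k\mapsto\varsigma(k,\cdot)$ is bijective, which together with Lemma \ref{lift} proves (2).

Suppose that the associator of the invertible objects is trivial. The half-braiding of $k$ with them is then a character $\epsilon_k$ of $G$. The map $k\mapsto\epsilon_k$ is a homomorphism, so $\epsilon_k^2=1$. Hence $\varsigma(k,l)=\epsilon_k(l)\epsilon_l(k)=1$ for $k,l\in G_2\cap2G$. If $\kappa=4$, part (2) shows that $G_2\not\subset2G$, which proves (3).
\end{proof}

\section{Translation invariance}\label{translation}

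From now on $\cC$ is as in Theorem \ref{B}. We first remove the signs $\epsilon$ by enlarging the set of labels. Let $\Lambda\to G$ be the surjection obtained by replacing each cyclic factor $\Z_{2^a}$ of $G_e$ by $\Z_{2^{a+1}}$. Its kernel is $\Lambda_0=\{\nu\in\Lambda;\;2\nu=0\}$, which lies in $2\Lambda$. We regard functions on $G$ as functions on $\Lambda$. For $\nu=2k\in\Lambda_0$ and $g\in\Lambda$, put $b(\nu,g)=\epsilon_k(g)$. This is a bicharacter with values $\pm1$, and it is trivial on $\Lambda_0\times\Lambda_0$. For odd $G$ we have $\Lambda=G$, and there is nothing to prove in this section.

Choose representatives $g_0$ for $\Lambda/2\Lambda$, and redefine $t_{g_0+2h}$ to be $\alpha_h(t_{g_0})$. Then, for $g,h\in\Lambda$ and $\nu\in\Lambda_0$,
\begin{equation}\label{lifted}
\alpha_h(t_g)=t_{g+2h},\qquad t_{g+\nu}=b(\nu,g)t_g.
\end{equation}
The new $t_g$ is the old one times a sign $e(g)$, where $\epsilon_h(g)=e(g)e(g+2h)$. Equations \eqref{rho1} and \eqref{rho2} remain valid if $A_g(h,k)$ is multiplied by $e(g)e(g+h)e(g+k)e(g+h+k)$. We use this new $A$ from now on, and sums run over any transversal of $\Lambda_0$ in $\Lambda$.

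When we substitute these expressions in \eqref{sh1}--\eqref{cubic}, the factors $e$ cancel in pairs. So these equations hold on $\Lambda$ with every $\epsilon$ replaced by $1$. In \eqref{cubic} we require $x\notin\Lambda_0$. In \eqref{orth} we take $g,g'$ in a transversal, and $k=0$ or $k\notin\Lambda_0$. In particular
\begin{equation}\label{rot2}
A_g(h,k)=A_g(-k,h-k)=A_g(k-h,-h),
\end{equation}
and $A_g(h,k)$ depends only on the class of $g$ modulo $\langle h,k\rangle+2\Lambda$.

A translation symmetry of the following kind is used in \cite{GIS2} to construct graded extensions.

\begin{lemma}\label{shift}
The number $A_g(h,k)$ does not depend on $g$.
\end{lemma}

\begin{proof}
We may assume (Q), so that $A_g(0,l)=A_g(l,0)=\delta_{l,0}-1/(d-1)$ on a transversal containing $0$. Take $y=-x\notin\Lambda_0$ in \eqref{cubic}. By \eqref{rot2},
$$\sum_lA_{g-u+x}(-x,l+u)A_{g-v}(x,l+v)=\sum_lA_{g-u-x}(l+u+x,x)A_{g-v}(x,l+v).$$
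By \eqref{orth}, this is $0$ if $v-u-x\notin\Lambda_0$, and $1$ if $v=u+x$. In the first case \eqref{cubic} becomes
\begin{equation}\label{cocycle}
A_{g-u+x}(-x,u)A_{g-v}(x,v)=A_g(u+x,v)A_{g-u}(v-x,u).
\end{equation}
In the second case, for $u,v\notin\Lambda_0$, it becomes $|A_{g-v}(x,v)|^2=(d-1)^{-1}+(d-1)^{-2}$. Thus $A_g(x,v)\neq0$ whenever $x,v,v-x\notin\Lambda_0$.

We show that $A_{g+v}(h,k)=A_g(h,k)$ for every $v$. We may assume that $v\notin\langle h,k\rangle+2\Lambda$. Since $|\Lambda/2\Lambda|=|G_2|\leq4$, one of $h$, $k$, $h-k$ lies in $2\Lambda$. By \eqref{rot2} we may assume that $(h,k)=(-x,u)$ with $x\in2\Lambda$.

If $x\in\Lambda_0$, then $A_g(-x,u)=b(x,u)A_g(0,u)$, which does not depend on $g$. Otherwise \eqref{cocycle} applies, because $v-u-x\notin2\Lambda$. Each of its last three factors has an argument congruent to $v$ modulo $2\Lambda$, and so is unchanged by $g\mapsto g+v$. The second factor is non-zero. Hence the first factor is unchanged too.
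\end{proof}

We write $A(h,k)$ for the common value.

\section{Categories of higher rank}\label{higher}

Fix $m\geq2$ and let $W=\mathfrak{S}_m$. Put $T=G^m$, $\tT=\Lambda^m$, $N=T\rtimes W$ and $\tN=\tT\rtimes W$, all written multiplicatively. Let $\bar x\in W$ be the image of $x\in\tN$, and let $\tN_i=\tT\rtimes\langle\sigma_i\rangle$. We define $c_i(g)\in\tT$ for $g\in\Lambda$ as in Theorem \ref{C}.

\subsection{The rank one categories}
For $\nu\in\Lambda_0^m$ and $\tau\in\tT$, put $B(\nu,\tau)=\prod_kb(\nu_k,\tau_k)$. Let $\cP$ be the strict pointed category with objects $\tau\in\tT$ and isomorphisms $\lambda_\nu:\nu\to1$ for $\nu\in\Lambda_0^m$, subject to
$$\lambda_\nu\otimes\lambda_{\nu'}=\lambda_{\nu\nu'},\qquad \tau\otimes\lambda_\nu=B(\nu,\tau)\,\lambda_\nu\otimes\tau .$$
Its group of isomorphism classes is $T$, and $W$ acts on it by permuting coordinates.

\begin{lemma}\label{D}
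For each $i$ there is a fusion category $\cD_i=\cP\oplus\cP\sigma_i$ which agrees, as a $\cP$-bimodule, with the corresponding part of $\cP\rtimes W$. It contains $\cC$, with $\alpha_g=c_i(g)$ and $\rho=\sigma_i$, and for $\tau\in\tT$ we have
\begin{equation}\label{equiv}
\tau\otimes s=s\otimes\tau,\qquad \tau\otimes t_g=t_{g+\tau_i-\tau_{i+1}}\otimes\tau .
\end{equation}
If $u\in W$ maps $(j,j+1)$ to $(i,i+1)$, then conjugation by $u$ extends to an isomorphism $\cD_j\to\cD_i$ which preserves $s$ and the $t_g$.
\end{lemma}

For odd $G$ one can take $\cD_i=\cC\boxtimes\mathrm{Vec}_{T^{\sigma_i}}$, where $T^{\sigma_i}$ is the fixed subgroup.

\begin{proof}
We present $\cC$ as a strict category generated by objects $\rho$ and $\alpha_g$, $g\in\Lambda$, with $\alpha_g\alpha_h=\alpha_{g+h}$ and $\alpha_g\rho=\rho\alpha_{-g}$. The morphisms are generated by $s$, the $t_g$, their duals $s^*$ and $t_g^*$, and the isomorphisms $\lambda_\nu:\alpha_\nu\to1$, $\nu\in\Lambda_0$, given by the operator $1$. The second relation in \eqref{lifted} now reads $t_{g+\nu}=b(\nu,g)\,t_g\circ(\lambda_\nu\otimes\alpha_g\rho)$. The other relations are the first relation in \eqref{lifted}, the Cuntz relations, \eqref{rho1}, \eqref{rho2} and their duals, and the evident relations for $\lambda_\nu$. They reduce every morphism to a basis of left-associated trees, so they are defining relations.

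For $a\in\Lambda$ put
$$\theta_a(\alpha_g)=\alpha_g,\quad \theta_a(\rho)=\alpha_a\rho,\quad \theta_a(s)=s,\quad
\theta_a(t_g)=t_{g+a},\quad \theta_a(\lambda_\nu)=b(\nu,a)\lambda_\nu,$$
and similarly for the dual generators. The left side of \eqref{rho2} is $\rho(t_{-g})$, which $\theta_a$ sends to $\alpha_a\rho(t_{a-g})=\rho(t_{-g-a})$. So \eqref{rho2} is preserved, by Lemma \ref{shift}. The other relations are preserved because $b$ is a bicharacter. Hence $\theta$ is a strict action of $\Lambda$.

We have $\tT=c_i(\Lambda)\times T'$ with $T'=\{\tau;\;\tau_{i+1}=0\}$. Form the crossed product $\cC\rtimes T'$, where $\tau$ acts by $\theta_{\tau_i}$. Then \eqref{equiv} holds. Give $\nu\in T'\cap\Lambda_0^m$ the half-braiding which is the scalar $B(\nu,\tau)$ on $\tau\in\tT$, and is
$$\lambda_{\nu_i}\otimes\rho\nu:\ \nu\rho=\alpha_{\nu_i}\rho\nu\longrightarrow\rho\nu$$
on $\rho$. This is compatible with the identity $\tau\rho=\alpha_{\tau_i}\rho\tau$, because $\theta_{\tau_i}(\lambda_{\nu_i})=b(\nu_i,\tau_i)\lambda_{\nu_i}$. It is natural in $t_g$ by the formula for $t_{g+\nu_i}$, and it is clearly natural in $s$ and the $\lambda$'s. These central objects form a group with trivial braiding.

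Let $\cD_i$ be the de-equivariantization by this group \cite{DGNO}. In it we have isomorphisms $\lambda_\nu$ for all $\nu\in\Lambda_0^m$. They satisfy the relations of $\cP$, as well as $\sigma_i\otimes\lambda_\nu=\lambda_{\sigma_i(\nu)}\otimes\sigma_i$. The construction treats all coordinates other than $i$ and $i+1$ alike, which gives the last statement.
\end{proof}

We label simple objects of $\cD_i$ by elements of $\tN_i$, and we use $\tau\otimes s$ and $\tau\otimes t_g$ as trivalent vertices. By \eqref{equiv}, every associativity coefficient for a triple product with an invertible factor equals $1$.

Consider $\sigma_i\otimes x\otimes\sigma_i$ for $x=\tau\sigma_i$, and put $\delta=\tau_i-\tau_{i+1}$. An invertible summand has one tree for each bracketing, and the two trees are equal by the first term of \eqref{rho2}. For the summand $xc_i(q)$, let $r_a$ be the tree through $xc_i(a)\subset x\otimes\sigma_i$, and let $l_a$ be the tree through $xc_i(a)\subset\sigma_i\otimes x$. Then
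\begin{equation}\label{F}
r_a=\sum_{a'}A(\delta-a-a',\,\delta-q)\,l_{a'}\qquad(q-\delta\notin\Lambda_0).
\end{equation}
Indeed, for $\tau=1$ we have $r_a=\rho(t_{-a})t_{a-q}$ and $l_{a'}=t_{-a'}t_{-a'-q}$, so this is \eqref{rho2}. The general case follows from $\sigma_i\otimes x\otimes\sigma_i=\sigma_i(\tau)\rho^3$.

For $q=\delta$ there are two further trees $r_*$ and $l_*$, through $x\sigma_i$ and $\sigma_ix$. The matrix in \eqref{F} then acquires a border with entries $1/\sqrt d$ and a corner $1/d$. In both cases, \eqref{orth} shows that the inverse matrix is obtained by replacing $A(h,k)$ with $A(k,h)$.

\subsection{Commuting left and right actions}
Let $\cM=\bigoplus_{w\in W}\cP w$ be the $\cP$-bimodule category underlying $\cP\rtimes W$. For each $i$ it is the direct sum of the regular left $\cD_i$-modules $\cD_iu$, where $u\in W$ and $\sigma_iu>u$. In the same way it is a right $\cD_j$-module for each $j$. The right action is given on objects by \eqref{YH}, and the left action by the mirror image of \eqref{YH}. We call the passage from $x$ to $x\sigma_j$ a \emph{crossing}, and the passage from $x$ to $xc_j(g)$ a \emph{fold}, and likewise on the left. A fold is possible only at a descent.

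For each pair $(i,j)$ these two actions make $\cM$ a $\cD_i$-$\cD_j$-bimodule. To see this, let $u$ be the shortest element of a double coset $\langle\sigma_i\rangle u\langle\sigma_j\rangle$. If $\sigma_iu=u\sigma_j$, then $u$ maps $(j,j+1)$ to $(i,i+1)$. By Lemma \ref{D}, the corresponding part $\cD_iu=u\cD_j$ of $\cM$ is the regular bimodule. Otherwise the double coset has four elements, and the corresponding part of $\cM$ is $\cD_i\boxtimes_\cP\cP u\boxtimes_\cP\cD_j$. In both cases the restrictions to the two sides are the module structures above.

The middle associativity constraint is trivial when an outer factor lies in $\tT$. On $\sigma_i\otimes y\otimes\sigma_j$ it interchanges a right step and a left step starting from $y$. We call this a \emph{cell} at $y$. There are three types of cells.
\begin{itemize}
\item[(a)] If $\sigma_i\bar y\neq\bar y\sigma_j$, the path $y\to yz'\to zyz'$ is sent to $y\to zy\to zyz'$.
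\item[(b)] If $\sigma_i\bar y=\bar y\sigma_j>\bar y$, the first step is a crossing in either order, and paths with the same endpoint in $\tN$ are matched.
\item[(c)] If $\sigma_i\bar y=\bar y\sigma_j<\bar y$, the cell is given by \eqref{F} and the formulas accompanying it.
\end{itemize}
In (a) and (b) the coefficient is $1$.

Let $\cE$ be the monoidal category of linear endofunctors of $\cM$ equipped with a left $\cD_i$-module structure for every $i$, these structures agreeing on $\cP$. Its morphisms are the natural transformations which respect all the module structures. We write $\Phi\Psi$ for $\Psi\circ\Phi$. Right multiplication gives monoidal functors $\cD_j\to\cE$ which agree on $\cP$. Let $\Phi_\tau$ and $\Phi_j$ be the images of $\tau$ and $\sigma_j$.

\subsection{The braid relations}

\begin{lemma}\label{braid}
In $\cE$ we have $\Phi_j\Phi_k\cong\Phi_k\Phi_j$ for $|j-k|\geq2$, and $\Phi_j\Phi_k\Phi_j\cong\Phi_k\Phi_j\Phi_k$ for $|j-k|=1$.
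\end{lemma}

\begin{proof}
Let $\Phi$ and $\Phi'$ be the two sides, and let $W_J=\langle\sigma_j,\sigma_k\rangle$. A \emph{gallery} from $x$ is a sequence of right crossings and folds, one for each letter of the word defining $\Phi$. It embeds its endpoint in $\Phi(x)$. The galleries whose fold labels lie in transversals decompose $\Phi(x)$. The same holds for $\Phi'$. The module structure $\sigma_i\otimes\Phi(x)\to\Phi(\sigma_i\otimes x)$ moves a left step from the end of a gallery to its beginning, through one cell for each letter.

If $\sigma_ix>x$, an isomorphism $\beta_x:\Phi(x)\to\Phi'(x)$ gives an isomorphism $\Phi(\sigma_ix)\to\Phi'(\sigma_ix)$ by tensoring with $\sigma_i$. We call this its \emph{transport}. Since $\cM$ is free over each $\cD_i$, a family $(\beta_x)_{x\in W}$ which is stable under all transports extends to an isomorphism in $\cE$. Both $\Phi(1)$ and $\Phi'(1)$ are the longest element $w_0$ of $W_J$, and we let $\beta_1$ be the identity. We first consider only $x\in W_J$ and $i\in\{j,k\}$. Here we must show that the two transports of $\beta_1$ to $w_0$ agree.

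\smallskip
\emph{The commuting case.} No cell of type (c) occurs. So each transport sends a gallery to a gallery with the same endpoint. A gallery from $w_0$ is determined by its endpoint, and hence the two transports agree.

\smallskip
\emph{The adjacent case.} We write $(j,k)=(1,2)$. For $i=1$, a cell of type (c) requires $\bar y=\sigma_1$ followed by the letter $1$, or $\bar y=w_0$ followed by the letter $2$. The possible values of $\bar y$ before each of the three letters are as follows.
$$
\begin{array}{c|l|l}
x&\text{word }121&\text{word }212\\ \hline
1&1;\ \sigma_1;\ \sigma_1\sigma_2&1;\ \sigma_2;\ \sigma_2\sigma_1\\
\sigma_2&\sigma_2;\ \sigma_2\sigma_1;\ w_0&\sigma_2;\ \{1,\sigma_2\};\ \{\sigma_1,\sigma_2\sigma_1\}\\
\sigma_2\sigma_1&\sigma_2\sigma_1;\ \{\sigma_2,\sigma_2\sigma_1\};\ \{1,\sigma_2,w_0\}&\sigma_2\sigma_1;\ w_0;\ \{\sigma_1\sigma_2,w_0\}
\end{array}
$$
So type (c) occurs only for $x=\sigma_2\sigma_1$, at the last letter of the word $212$. The case $i=2$ is symmetric. In particular, for $\ell(x)\leq2$ the map $\beta_x$ sends each gallery to the unique gallery with the same endpoint.

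A gallery from $w_0$ which ends outside $\tT w_0$ is also determined by its endpoint. For such endpoints a cell of type (c) has coefficient $1$. So the two transports agree on these summands.

It remains to treat an endpoint $y=w_0c_1(P)c_2(Q)$. We choose the labels so that $P=Q$ or $P-Q\notin\Lambda_0$. The galleries from $w_0$ to $y$ are
$$\gamma_a=(c_1(a),c_2(Q),c_1(P-a)),\qquad \gamma'_a=(c_2(a),c_1(P),c_2(Q-a)),$$
together with $\gamma_*=(\sigma_1,c_2(P),\sigma_1)$ and $\gamma'_*=(\sigma_2,c_1(P),\sigma_2)$ if $P=Q$.

We compute the transport $\beta^{(1)}$ of $\beta_x$, where $x=\sigma_2\sigma_1$ and $w_0=\sigma_1x$. Move the initial left crossing $x\to w_0$ to the end of $\gamma_a$. The cells have types (a), (b), (a). The result is the gallery $(c_1(a),\sigma_2,c_1(P-a))$ from $x$, followed by a left fold to $y$. The map $\beta_x$ replaces this gallery by $(\sigma_2,c_1(P),c_2(a))$, which has the same endpoint. Similarly $\gamma_*$ becomes $(\sigma_2,c_1(P),\sigma_2)$ followed by a left crossing.

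Now move the left step back to the beginning. The first cell is of type (c), at
$$w_0c_1(P)=c_2(-P)w_0 ,$$
so that $\delta=P$ and $q=Q$ in \eqref{F}. Our two paths are the trees $r_a$ and $r_*$. The remaining two cells have types (a) and (b), and they turn $l_{a'}$ into $\gamma'_{a'}$ and $l_*$ into $\gamma'_*$. Therefore
$$\beta^{(1)}\gamma_a=\sum_{a'}A(P-a-a',\,P-Q)\,\gamma'_{a'},$$
with the usual border and corner if $P=Q$. Let $\beta^{(2)}$ be the transport from $\sigma_1\sigma_2$. The same computation with $1$ and $2$ interchanged has its cell of type (c) at $w_0c_2(Q)=c_1(-Q)w_0$, where $\delta=Q$. It gives
$$(\beta^{(2)})^{-1}\gamma'_{a'}=\sum_aA(Q-a-a',\,Q-P)\,\gamma_a,$$
again with the border and corner if $P=Q$. By \eqref{rot2},
$$A(Q-a-a',\,Q-P)=A(P-Q,\,P-a-a').$$
So the second matrix is the inverse of the first, and $\beta^{(1)}=\beta^{(2)}$.

\smallskip
\emph{Extension to $W$.} Write $x=uv$, where $v\in W_J$ and $u$ is the shortest element of $xW_J$. The galleries from $x$ are the same sequences as those from $v$. Define $\beta_x$ by transporting $\beta_v$ along a reduced word for $u$. Only cells of type (a) occur, so $\beta_x$ is given by the same formula as $\beta_v$.

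Suppose that $\sigma_ix>x$. By Deodhar's lemma \cite[Lemma 2.1.2]{GP} there are two cases. In the first, $\sigma_iu$ is the shortest element of a different coset. Then all cells are of type (a), and $\beta_x$ is transported to $\beta_{\sigma_ix}$. In the second, $\sigma_iu=u\sigma_l$ with $l\in\{j,k\}$. Then, by the last statement of Lemma \ref{D}, the cells are the same as for the transport from $v$ to $\sigma_lv$, which we have already checked.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $x=\tau w\in N$, choose a lift of $\tau$ and a reduced word $w=\sigma_{j_1}\cdots\sigma_{j_k}$, and put $\Phi_x=\Phi_\tau\Phi_{j_1}\cdots\Phi_{j_k}$. By Lemma \ref{braid} and Matsumoto's theorem \cite[Theorem 1.2.2]{GP}, its isomorphism class depends only on $x$. The relations in the categories $\cD_j$ now show that the $\Phi_x$ satisfy \eqref{YH}.

Every simple object of $\cM$ is obtained from $1$ by left multiplications. So evaluation at $1$ is injective on the morphism spaces of $\cE$. Since $\Phi_x(1)=x$, we get $\dim\Hom(\Phi_x,\Phi_y)=\delta_{x,y}$. Thus the direct sums of the $\Phi_x$ form a semisimple monoidal subcategory $\cY_m$ of $\cE$. It is rigid, because $\Phi_\tau$ and $\Phi_j$ have duals in it.
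\end{proof}

We record two families of invertible objects in $\cZ(\cY_m)$. First, $\cY_m$ is graded by the homomorphism $\det:N\to G$, $\det(\tau w)=\sum_k\tau_k$. So each $\chi\in\hG$ defines a half-braiding $1_\chi$ on the unit.

Second, let $g\in G_o$ and $\Delta(g)=(g,\dots,g)$. By \eqref{equiv}, and since $B(\cdot,\Delta(g))=1$, this object commutes with all objects and morphisms of every $\cD_i$. Left multiplication by $\Delta(g)$ is therefore an object of $\cE$, isomorphic to $\Phi_{\Delta(g)}$. The $\cP$-module structures of the objects of $\cE$ give it a half-braiding. We obtain a group $\{z_g\}_{g\in G_o}$ of central objects with trivial mutual braiding.

\section{Restriction of the odd part}\label{odd}

Let $p$ be an odd prime dividing $n$, and let $G[p]=\{g\in G;\;pg=0\}$. Fix $\chi\in\hG$ of order $p$. We work in $\cY_p$, take charges with respect to $\{z_g\}_{g\in G_o}$, and put
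$$\xi=\sigma_1\sigma_2\cdots\sigma_{p-1}.$$
The plan is to count the simple objects of the center which contain $\xi$ and are fixed by $1_\chi$.

Let $H=\cA_1$ be the fusion algebra. We write $[w]\in H$ for the class of $w\in W$, and $e_\omega\in\C[T]\subset H$ for the idempotent of a character $\omega=(\omega_1,\dots,\omega_p)$ of $T$. Then $[w]e_\omega=e_{w\omega}[w]$. Call $\omega$ \emph{regular} if the $\omega_k$ are distinct. A regular character vanishes on $\sum_gc_j(g)$, so \eqref{YH} gives
\begin{equation}\label{regular}
e_\omega[w][\sigma_j]=e_\omega[w\sigma_j]\qquad(\omega\text{ regular},\ w\in W).
\end{equation}

\begin{lemma}\label{lower}
There are at least $|G_e||G[p]|^2/p$ simple objects $Z\in\cZ(\cY_p)$ which have trivial charge and satisfy $[Z:\xi]=1$ and $1_\chi Z\cong Z$.
\end{lemma}

\begin{proof}
Let $\omega$ be regular. The space $e_\omega He_{\omega'}$ has dimension $1$ if $\omega'\in W\omega$, and is zero otherwise. So $e_\omega$ is a minimal idempotent. It defines a simple object $Z_\omega$, and $Z_\omega\cong Z_{\omega'}$ if and only if $\omega'\in W\omega$.

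For $y\in N$, the space $\cA_{1,y}$ is a free $\C[T]$-module, since $T$ permutes its components freely. By \eqref{mult},
$$[Z_\omega:y]=\dim e_\omega\cA_{1,y}=\frac1{|T|}\sum_{x\in N}\dim\Hom(x,x\otimes y).$$
For $y\in T$ this vanishes unless $y=1$. Now let $y=\xi\tau$ with $\det\tau=0$. The letters of $\xi$ are distinct, so a gallery which returns to $\bar x$ consists only of folds. Then $\bar x$ is the longest element of $W$, and the fold labels are uniquely determined by $\tau$. Hence $[Z_\omega:\xi\tau]=1$.

Take $\omega=(\psi\chi,\psi\chi^2,\dots,\psi\chi^p)$, where $\psi\in\hG$ and $\psi^p$ is trivial on $G_o$. There are $|G_e||G[p]|$ such $\psi$, and they give $|G_e||G[p]|/p$ orbits under $W$. The charge of $Z_\omega$ is given by the restriction of $\prod_k\omega_k=\psi^p$ to $G_o$, so it is trivial; here we use that $p$ is odd. Tensoring with $1_\chi$ multiplies every $\omega_k$ by $\chi^{\pm1}$, which permutes them. So $1_\chi Z_\omega\cong Z_\omega$.

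For $k\in G[p]$ we have $\det\Delta(k)=0$, so all the objects $z_kZ_\omega$ have the required properties. Different $k$ give different objects, since the only invertible summand of $F(z_kZ_\omega)$ is $\Delta(k)$.
\end{proof}

Let $\hat\chi$ be the automorphism of the tube algebra which multiplies the component of $x\in N$ by $\chi(\det x)$. It permutes the simple modules in the same way as tensoring with $1_\chi^{\pm1}$.

\begin{lemma}\label{upper}
The trace of $\hat\chi$ on $\cA_\xi$ is $np$.
\end{lemma}

\begin{proof}
The trace is $\sum_x\chi(\det x)\dim\Hom(\xi\otimes x,x\otimes\xi)$. By Frobenius reciprocity, this is the trace of the linear map
$$L:H\to H,\qquad L(X)=[\xi^{-1}]\,\hat\chi(X)\,[\xi].$$
We use the basis $e_\omega[w]$. The map $L$ sends $e_\omega H$ into $e_{\omega'}H$, where $\omega'$ is a cyclic shift of $(\omega_1\chi^{-1},\dots,\omega_p\chi^{-1})$. Exactly $n$ characters satisfy $\omega'=\omega$. Their consecutive entries differ by a fixed generator of $\langle\chi\rangle$, so they are regular. For each of them, \eqref{regular} gives $L(e_\omega[w])=e_\omega[\xi^{-1}w\xi]$. The trace on $e_\omega H$ is therefore the order of the centralizer of a $p$-cycle in $W$, which is $p$.
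\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $E=|G_o|^{-1}\sum_{g\in G_o}U_{z_g}$ be the central idempotent of $\cA_\xi$ corresponding to the trivial charge. It is fixed by $\hat\chi$, because $\chi(\det\Delta(g))=\chi(pg)=1$. For $g\neq0$, multiplication by $U_{z_g}$ moves every component of $\cA_\xi$, so its composite with $\hat\chi$ has trace zero. By Lemma \ref{upper}, the trace of $\hat\chi$ on $E\cA_\xi$ is
$$\frac{np}{|G_o|}=p\,|G_e|.$$

On the other hand, $\hat\chi$ is an automorphism of finite order of the semisimple algebra $E\cA_\xi$. A matrix block which is moved contributes $0$ to the trace. On a block which is preserved, $\hat\chi$ is conjugation by a matrix $u$ of finite order, and the block contributes $|\Tr u|^2\geq0$. Each object in Lemma \ref{lower} gives a preserved block of size one, which contributes $1$. Therefore
$$\frac{|G_e||G[p]|^2}{p}\leq p\,|G_e|,$$
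that is, $|G[p]|\leq p$. This holds for every odd prime $p$, so $G_o$ is cyclic. Theorem \ref{A}(3) completes the proof.
\end{proof}

\begin{remark}
Condition (Q) was used only to know that $\eta_g=1$, that $b$ is a bicharacter, and that Lemma \ref{shift} holds. The second of these is automatic, since by Lemma \ref{lift} the signs $\epsilon_k$ come from a half-braiding. Proving the other two for all even groups would extend Theorems \ref{B} and \ref{C} to every generalized Haagerup category. We have not been able to do this.
\end{remark}

\end{document}
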